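# q-ALGEBRAS WITH CONSTANTS OF LOWER DEGREE

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* The relations of a q-algebra (a Nichols algebra of diagonal type) are generated by the constants of a free differential algebra. Frønsdal counted the constants of a given degree under the assumption that there are none of lower degree. We remove that assumption. For all values of the parameters, the number of new relations is a count of cyclic orbits, built from the Hilbert series in lower degrees, plus a correction made of syzygies among the earlier relations. The correction vanishes when the new constraint on the parameters is independent of those attached to the earlier relations, and the count then becomes an explicit recursion. All the dimensions are constant on the connected components of the strata cut out by the constraints. One might expect them to depend only on which constraints hold. This is false, and a counterexample comes from the icosahedron.

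## 1. Introduction.

The positive part of a quantum group is the quotient of a free algebra by the Serre relations. The construction makes sense for any matrix of parameters, and then produces the q-algebras. Their relations are known in special families, notably when the root system is finite [A]. Here we count them at arbitrary parameters.

Fix nonzero complex numbers $q_{ij}$, $1\le i,j\le N$, and put $\sigma_{ij}=q_{ij}q_{ji}$. On $\mathcal B=\mathbb C\langle e_1,\dots,e_N\rangle$ define operators by $\partial_i1=0$ and
$$\partial_i(e_jx)=\delta_{ij}x+q_{ij}e_j\partial_ix .$$
A *constant* is an element without scalar term that is killed by every $\partial_i$. The constants generate an ideal $\mathcal I_q$, and the q-algebra is $\mathcal B'=\mathcal B/\mathcal I_q$.

Everything is graded by $\mathbb N^N$, with $e_i$ of degree $\varepsilon_i$. We write $|\alpha|=\sum\alpha_i$, and $\beta<\alpha$ if $\beta\le\alpha$ componentwise and $\beta\ne\alpha$. Let $\#(\alpha)$ be the dimension of the space of constants of degree $\alpha$. Let $r(\alpha)$ be its dimension modulo the ideal generated by constants of lower degree, that is, the number of new relations. Put
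$$q(\alpha,\beta)=\prod_{i,j} q_{ij}^{\alpha_i\beta_j},\qquad \rho(\alpha)=\prod_i q_{ii}^{\alpha_i},\qquad P_\alpha=q(\alpha,\alpha)/\rho(\alpha).$$
The degree $\alpha$ is *singular* if the constraint $P_\alpha=1$ holds.

Frønsdal [F1] proved that, if there are no constants of degree $<\alpha$, then
$$\#(\alpha)=\sum_j\chi_j-\chi .\tag{1.1}$$
Here $\chi$ and $\chi_j$ count the cyclic orbits of words, of degrees $\alpha$ and $\alpha-\varepsilon_j$, on which a certain cocycle condition holds. He left open the following problem.

> *Locate the singular points and count the constants, with no assumption on the lower degrees.*

*Relation to other work.*

The multilinear case of (1.1) is in [FG] and [Kh]. Heckenberger and Zheng [HZ] obtained (1.1) in terms of Lyndon words, again with no relations in lower degree. In [F2] Frønsdal allowed lower relations, but only in multilinear degree and when some $\sigma_{ij}$ enters no lower constraint. Sawin and Whitehead [SW] use reflections to relate the Betti numbers of certain Nichols algebras at roots of unity, and in many cases to determine them.

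Our starting point is the description of Nichols algebras by intersection cohomology [BFS], [KS]. Comparing a stalk with global intersection cohomology is an idea of Kazhdan and Lusztig [KL], used for these very sheaves in [DP] and [S]. The sum (3.2) below has the shape of the exponents in the Kac–Kazhdan determinant [KK]. The hypothesis of Theorem 4.1.1 resembles the nonresonance conditions of [CDO] and [X], which concern the cohomology of an arrangement complement and involve all resonant flats. The Hodge-theoretic step in 4.2.2 is the one behind the polytopes of Libgober and Budur [Bu].

*Summary and results.*

Let $b_i(\alpha)=\dim\operatorname{Tor}_i^{\mathcal B'}(\mathbb C,\mathbb C)_\alpha$. For $i\ge3$ these numbers count syzygies and depend only on $\mathcal B'$ in degrees $<\alpha$. In 3.1 we define an integer $E(\alpha)$, explicit in terms of the Hilbert series in degrees $<\alpha$, that extends $\sum\chi_j-\chi$.

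1. For **all** parameters and all $|\alpha|\ge2$ (Theorem 3.2.1),
$$r(\alpha)=E(\alpha)+2b_3(\alpha)-3b_4(\alpha)+4b_5(\alpha)-\cdots .$$
2. If the monomial $P_\alpha$ is multiplicatively independent of the $P_\beta$ that belong to relations of lower degree, then $r(\alpha)=E(\alpha)$ (Theorem 4.1.1). This covers the situations of [F1], [F2] and [HZ].
3. Sort the parameters according to which degrees $\le\alpha$ are singular. On each connected component of each class, $\#(\alpha)$, $r(\alpha)$ and all $b_i(\alpha)$ are constant (Theorem 4.2.1).
4. The best one could hope for is a formula that, like (1.1), depends only on which cocycle conditions hold. **There is no such formula** (Theorem 4.3.1).

The numbers $\#(\alpha)$ follow from these by Proposition 2.1.2. When the constraints are dependent, the syzygies in result 1 must still be computed from the lower relations. We have no closed expression for them, and result 4 shows that they involve the invariant theory of hypergeometric monodromy groups.

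## 2. Constants and configuration spaces.

### *2.1. Hilbert series.*

*2.1.1.* The algebra $\mathcal B'$ is the Nichols algebra of the diagonal braiding given by $q$. If $\mathcal D$ is the algebra generated by the $\partial_i$, evaluation is a perfect pairing $\mathcal D_\beta\times\mathcal B'_\beta\to\mathbb C$; see [FG].

For $|\alpha|\ge2$ we have $b_0(\alpha)=b_1(\alpha)=0$ and $b_2(\alpha)=r(\alpha)$. For $i\ge3$, $b_i(\alpha)$ is computed from the terms $(\mathcal B'_+)^{\otimes m}$, $m\ge2$, of the bar complex, so it involves only degrees $<\alpha$. The inverse of the Hilbert series of $\mathcal B'$ is
$$D(x)=\sum_\gamma D_\gamma x^\gamma,\qquad D_\gamma=\sum_i(-1)^ib_i(\gamma).$$

*2.1.2. Proposition.* With $\#(0)=1$,
$$\sum_\alpha\#(\alpha)x^\alpha=\frac{D(x)}{1-x_1-\dots-x_N}.$$

*Proof.* This is the standard Taylor expansion. Take dual homogeneous bases $\phi_\nu$ of $\mathcal D$ and $u_\nu$ of $\mathcal B'$, and lift the $u_\nu$ to $\mathcal B$. If $C$ is a homogeneous constant, then $\phi_\nu(Cy)$ equals $C\phi_\nu y$ up to a nonzero factor that depends only on the degrees of $C$ and $\phi_\nu$.

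Let $y\in\mathcal B$, and let $m$ be the largest order of an operator in $\mathcal D$ that does not kill $y$. The elements $\phi_\nu y$ with $\phi_\nu$ of order $m$ are killed by all $\partial_i$. They determine unique $C_\nu\in\bigcap\ker\partial_i$ such that $y-\sum C_\nu u_\nu$ is killed by all operators of order $m$. Descending on $m$ gives $\mathcal B\cong(\bigcap\ker\partial_i)\otimes\mathcal B'$. ∎

### *2.2. Sheaves.*

*2.2.1.* Let $n=|\alpha|$, $G=\prod S_{\alpha_i}$ and $X_\alpha=\mathbb C^n/G$. This is the space of $n$ points $z_a$ in the plane, with colours $\kappa(a)$, of which $\alpha_i$ have colour $i$. Let $j:U_\alpha\to X_\alpha$ be the open set where the points are distinct.

Write $q_{ij}=e^{2\pi\mathbf i\lambda_{ij}}$ and extend $\lambda$ bilinearly. Let $L_\alpha$ be the rank one local system on $U_\alpha$ whose monodromy along a loop is
$$\operatorname{sgn}\cdot\exp\Big(\mathbf i\sum_{a\ne b}\lambda_{\kappa(a)\kappa(b)}\int d\arg(z_a-z_b)\Big),\tag{2.1}$$
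where sgn is the sign of the induced permutation. Put $\mathcal F_\alpha=j_{!*}L_\alpha[n]$.

*2.2.2. Two quoted theorems.*

(KS) *The stalk $H^{-i}(\mathcal F_\alpha)_0$ is isomorphic to $\operatorname{Tor}_i^{\mathcal B'}(\mathbb C,\mathbb C)_\alpha$.* This is the degree $\alpha$ part of [KS, §3.3]. Transposing $q$ does not change $L_\alpha$, and inverting the $q_{ij}$ amounts to complex conjugation of $X_\alpha$, so conventions play no role.

(HL) *If $f$ is a projective morphism and $\mathcal G$ is a semisimple perverse sheaf, then $Rf_*\mathcal G$ is a sum of shifted simple perverse sheaves. The $k$-th power of a relatively ample class gives an isomorphism ${}^pH^{-k}Rf_*\mathcal G\to{}^pH^kRf_*\mathcal G$.* See [Mo]; for finite monodromy, [BBD].

*2.2.3. Factorization.* A point $y\in X_\alpha$ consists of clusters of degrees $\beta_1,\dots,\beta_m$ at distinct positions $w_1,\dots,w_m$. Near the stratum of $y$, a term of (2.1) that involves two different clusters may be replaced by the corresponding term in the $w_k$. So $L_\alpha$ is there the product of the $L_{\beta_k}$ with a local system in the $w_k$.

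Intermediate extension commutes with such products. Hence the stalk at $y$ is $\bigotimes_k(\mathcal F_{\beta_k})_0$, and the $k$-th factor has Euler characteristic $D_{\beta_k}$. A loop in the stratum permutes the factors, with Koszul signs, and multiplies by
$$\exp\Big(\mathbf i\sum_{k\ne l}\lambda(\beta_k,\beta_l)\int d\arg(w_k-w_l)\Big).\tag{2.2}$$
The sign in (2.1) is absorbed here, being the Koszul sign for permuting $n$ copies of $\mathbb C[1]$.

### *2.3. Projectivization.*

*2.3.1.* Let $n\ge2$. Let $X^\circ_\alpha$ be the complement of the line $\Delta$ on which all points coincide, and let
$$p:X_\alpha^\circ\to\bar X_\alpha=\mathbb P^{n-2}/G$$
be the quotient by the affine maps of the plane. Our sheaves are locally constant along the orbits of that group. By Deligne's construction of the intermediate extension,
$$H^k(\mathcal F_\alpha)_0=H^k(X_\alpha^\circ,\mathcal F_\alpha)\ \ (k\le-2),\qquad H^k(\mathcal F_\alpha)_0=0\ \ (k>-2).\tag{2.3}$$

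The sheaf $\mathcal F_\alpha$ is the $G$-invariant part of the direct image of the corresponding intermediate extension on $\mathbb C^n$. There $p$ becomes a bundle over $\mathbb P^{n-2}$ with fibre $\mathbb C\times\mathbb C^*$, and the monodromy around the fibre is $P_\alpha$. If $P_\alpha\ne1$, then $Rp_*\mathcal F_\alpha=0$.

If $P_\alpha=1$, the local system descends to an open subset of $\mathbb P^{n-2}$. Take its intermediate extension, push it to $\bar X_\alpha$, and let $\bar{\mathcal F}$ be the $G$-invariant part. This is the intermediate extension of a local system of rank at most one. The stalk of $\bar{\mathcal F}[2]$ at $p(y)$ consists of the invariants in $(\mathcal F_\alpha)_y$ of the finite group $\Gamma_y$ of affine maps that fix $y$. The invariant part of the Gysin triangle is
$$\bar{\mathcal F}[2]\xrightarrow{\ u\ }Rp_*\mathcal F_\alpha\xrightarrow{\rm res}\bar{\mathcal F}[1]\xrightarrow{\ \psi\ }\bar{\mathcal F}[3],\tag{2.4}$$
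where $\psi$ is the hyperplane class, up to sign. We write $\bar H^k=H^k(\bar X_\alpha,\bar{\mathcal F})$, and eu for Euler characteristics.

*2.3.2. Proposition.* If $\alpha$ is not singular, all $b_i(\alpha)$ vanish. If $\alpha$ is singular, then:

(a) $u$ maps $\bar H^0$ onto $H^{-2}(X^\circ_\alpha,\mathcal F_\alpha)$, and maps $\bar H^1$ to zero;

(b) $b_i(\alpha)=\dim\bar H^{2-i}-\dim\bar H^{-i}$ for $i\ge2$;

(c) $\operatorname{eu}(\bar X_\alpha,\bar{\mathcal F})=\sum_{i\ge2}(-1)^i(i-1)\,b_i(\alpha)$.

*Proof.* The first statement follows from (KS) and (2.3). Apply (HL) to $\mathbb P^{n-2}$ and take invariants. Then $\psi:\bar H^k\to\bar H^{k+2}$ is injective for $k\le-1$ and surjective for $k\ge-1$. The long exact sequence of (2.4) gives (a) and (b). By (b), $b_i(\alpha)$ is the dimension of the primitive part of $\bar H^{2-i}$. Each primitive class of that degree generates a Lefschetz string of length $i-1$, which gives (c). ∎

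## 3. The number of new relations.

### *3.1. Cocycle conditions.*

*3.1.1.* Let $\gamma$ be singular, $\beta\neq0$ and $d\ge1$. The degrees $0$ and $\varepsilon_j$ are always singular. The *cocycle condition* for the triple $(\gamma,\beta,d)$, of degree $\gamma+d\beta$, is
$$\omega(\gamma,\beta,d):=q(\gamma,\beta)\,q(\beta,\gamma)\,q(\beta,\beta)^d/\rho(\beta)=1 .\tag{3.1}$$
Note that $\omega(\gamma,\beta,d)^d=P_{\gamma+d\beta}$ and $\omega(\gamma,k\beta,d)=\omega(\gamma,\beta,kd)^k$.

Fix $\alpha$ with $|\alpha|\ge2$. Define integers $\ell(\beta)$ by
$$D^-(x):=\sum_{\gamma<\alpha}D_\gamma x^\gamma=\prod_{\beta\ne0}(1-x^\beta)^{\ell(\beta)},$$
and put
$$E(\alpha)=-\sum D_\gamma\,\ell(\beta).\tag{3.2}$$
The sum is over the triples $(\gamma,\beta,d)$ of degree $\alpha$ that satisfy (3.1). It is empty unless $\alpha$ is singular.

*3.1.2.* Suppose there are no constants of lower degree. Then $D^-=1-\sum x_j$, and $\ell(\beta)$ is the number of cyclic orbits of aperiodic words $w$ of degree $\beta$. For $\gamma=0$ and $\gamma=\varepsilon_j$, (3.1) is the cocycle condition of [F1] on the orbit of $w^d$. So $E(\alpha)=\sum\chi_j-\chi$.

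### *3.2. The formula.*

**3.2.1. Theorem.** For all parameters and all $\alpha$ with $|\alpha|\ge2$,
$$r(\alpha)=E(\alpha)-\sum_{i\ge3}(-1)^i(i-1)\,b_i(\alpha).$$

*Proof.* If $\alpha$ is not singular, every term vanishes. Otherwise, by 2.3.2(c), we must show that $\operatorname{eu}(\bar X_\alpha,\bar{\mathcal F})=E(\alpha)$.

Let $Y\subset X_\alpha^\circ$ consist of the configurations with $\sum z_a=0$, so that $\bar X_\alpha=Y/\mathbb C^*$. Compute the invariants in each stalk by averaging supertraces over $\Gamma_y$. This gives
$$\operatorname{eu}(\bar X_\alpha,\bar{\mathcal F})=\sum_\zeta\int_{Y^\zeta/\mathbb C^*}\operatorname{str}\big(\zeta\mid(\mathcal F_\alpha)_y\big)\,\frac{d\operatorname{eu}}{|\Gamma_y|},$$
where $\zeta$ runs over the roots of unity. The measure $d\operatorname{eu}/|\Gamma_y|$ is multiplicative in equivariant finite coverings. So we may label the clusters and divide by the number of labellings.

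*The term $\zeta=1$.* Configurations of $m\ge2$ labelled clusters, modulo affine maps, form $M_{0,m+1}$, whose Euler characteristic is $(-1)^m(m-2)!$. The contribution is the coefficient of $x^\alpha$ in
$$\sum_{m\ge2}\frac{(-1)^m(D^--1)^m}{m(m-1)}=D^-\log D^--D^-+1 .$$
This equals $[x^\alpha]\,D^-\log D^-$.

*The term $\zeta=e^{2\pi\mathbf ia/d}$, of order $d\ge2$.* A fixed configuration has a cluster of degree $\gamma$, possibly zero, at the origin. It has $m\ge1$ free orbits of clusters, of degrees $\beta_1,\dots,\beta_m$. With $\beta=\sum\beta_k$ we have $\alpha=\gamma+d\beta$.

The element $\zeta$ acts on the stalk by transport along the rotation through $2\pi a/d$. This fixes the central factor and permutes cyclically the $d$ factors in each orbit. With Koszul signs, that permutation has supertrace $D_\gamma\prod D_{\beta_k}$.

Every argument in (2.2) increases by $2\pi a/d$. The sum of $\lambda$ over ordered pairs of distinct clusters is $\lambda(\alpha,\alpha)-\lambda(\gamma,\gamma)-d\sum\lambda(\beta_k,\beta_k)$. So (2.2) equals
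$$\Big(q(\gamma,\beta)\,q(\beta,\gamma)\,q(\beta,\beta)^d\Big/\prod_k q(\beta_k,\beta_k)\Big)^a .$$
If the supertrace is nonzero, then $\gamma$ and all $\beta_k$ are singular by 2.3.2. Thus $q(\beta_k,\beta_k)=\rho(\beta_k)$, and the factor is $\omega(\gamma,\beta,d)^a$.

Labelled orbits are parametrized by $m$ distinct points $w_k^d\in\mathbb C^*$, on which $s\in\mathbb C^*$ acts by $s^d$. Their total measure is $\operatorname{eu}(M_{0,m+2})/d=(-1)^{m-1}(m-1)!/d$. Dividing by $m!$ and summing over $m$ produces $\frac1d\log D^-$.

*The sum.* Since $\omega(\gamma,\beta,1)=P_\alpha=1$, the term $\zeta=1$ has the same form, with $d=1$. Hence
$$\operatorname{eu}(\bar X_\alpha,\bar{\mathcal F})=\sum_{\gamma+d\beta=\alpha}D_\gamma\cdot[x^\beta]\log D^-\cdot\frac1d\sum_{a\in(\mathbb Z/d)^\times}\omega(\gamma,\beta,d)^a .$$
Substitute $\log D^-=-\sum_{\beta',k}\ell(\beta')x^{k\beta'}/k$. Put $d'=kd$ and $\omega=\omega(\gamma,\beta',d')$, which is a $d'$-th root of unity. The coefficient of $-D_\gamma\ell(\beta')$ becomes
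$$\frac1{d'}\sum_{k\mid d'}\ \sum_{a\in(\mathbb Z/(d'/k))^\times}\omega^{ka}=\frac1{d'}\sum_{b\in\mathbb Z/d'}\omega^b .$$
This is 1 if $\omega=1$ and 0 otherwise, which gives (3.2). ∎

If there are no lower relations, then $b_i(\alpha)=0$ for $i\ge3$, and 3.1.2 gives back (1.1).

## 4. Multiple constraints.

### *4.1. Independent constraints.*

Here the $P_\beta$ are regarded as monomials in indeterminates $q_{ij}$.

**4.1.1. Theorem.** Let $|\alpha|\ge2$. Suppose that no positive power of $P_\alpha$ is a product of integer powers of the $P_\beta$ with $\beta<\alpha$ and $r(\beta)\ne0$. Then $b_i(\alpha)=0$ for all $i\ge3$, and
$$r(\alpha)=D_\alpha=E(\alpha).$$

*Proof.* We may assume that $\alpha$ is singular. For a matrix $(c_{ij})$ put $c(\beta)=\sum c_{ij}(\beta_i\beta_j-\delta_{ij}\beta_i)$. By hypothesis we can choose it so that $c(\alpha)\ne0$, while $c(\beta)=0$ whenever $\beta<\alpha$ and $r(\beta)\neq0$.

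Replace $\lambda$ by $\lambda+\epsilon c$ in (2.1), with $\epsilon^2=0$. This defines an extension $L'_\beta$ of $L_\beta$ by itself. Its class in $H^1(U_\beta,\mathbb C)$ has period $2\pi\mathbf i\,c(\beta)$ on a full rotation.

Say that $L'_\beta$ *extends* over an open subset of $X_\beta$ if the sequence
$$0\to\mathcal F_\beta\to j_{!*}L'_\beta[\,|\beta|\,]\to\mathcal F_\beta\to0\tag{4.1}$$
is exact there. This is a local property. A self-extension of $\mathcal F_\beta$ has no subobject or quotient supported off $U_\beta$. So it is enough to find, locally, any self-extension of $\mathcal F_\beta$ that restricts to $L'_\beta$.

*Step 1. If $L'_\gamma$ extends over $X_\gamma$ for all $\gamma<\beta$, then $L'_\beta$ extends over $X^\circ_\beta$.* Near a point with clusters $\beta_1,\dots,\beta_m$, $m\ge2$, we have $\mathcal F_\beta=\boxtimes\,\mathcal F_{\beta_k}$. The class of $L'_\beta$ is locally the sum of the classes of the $L'_{\beta_k}$. The Baer sum of the extensions (4.1) of the factors is the required self-extension.

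Let $\delta:\mathcal F_\beta\to\mathcal F_\beta[1]$ be the resulting class on $X^\circ_\beta$. If $\beta$ is singular, use (2.4) to form
$$\theta={\rm res}[1]\circ Rp_*\delta\circ u\ \in\ \operatorname{End}(\bar{\mathcal F}[2]).$$
An endomorphism of an intermediate extension is determined on a dense open set. There $\theta$ is the period of the class of $L'_\beta$ on the fibre. So $\theta$ is a nonzero multiple of $c(\beta)\cdot{\rm id}$.

*Step 2. For $\beta<\alpha$, $L'_\beta$ extends over all of $X_\beta$.* We use induction, the case $|\beta|=1$ being trivial. By Step 1, (4.1) can fail to be exact only in the middle, where its homology is a shifted local system on $\Delta$. Formula (2.3) also holds for the middle term. So Euler characteristics of stalks are additive in (4.1), and that homology is zero, provided that
$$\delta_*:H^{-2}(X_\beta^\circ,\mathcal F_\beta)\to H^{-1}(X_\beta^\circ,\mathcal F_\beta)$$
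vanishes.

The source has dimension $r(\beta)$, so suppose $r(\beta)\ne0$. Then $\beta$ is singular and $c(\beta)=0$, so $\theta=0$. By (2.4), $Rp_*\delta\circ u$ factors through $u[1]$. By 2.3.2(a), $u$ maps onto the source of $\delta_*$, and maps $\bar H^1$ to zero in its target. Hence $\delta_*=0$.

*Step 3.* Step 1 now applies to $\beta=\alpha$, and $\theta$ is invertible. So res has a section, and $\psi=0$ in (2.4). By (HL), $\bar H^k=0$ for $k\ne0$. Now apply 2.3.2(b) and Theorem 3.2.1. ∎

*4.1.2. Corollary.* Suppose that the monomials $P_\beta$ of the singular degrees $\beta\le\alpha$, $|\beta|\ge2$, are multiplicatively independent. Then, in degrees $\le\alpha$,
$$D(x)=1-\sum_j x_j+\sum_{|\beta|\ge2}E(\beta)x^\beta .$$
Together with (3.2) and 2.1.2, this is a closed recursion for the Hilbert series, the number of relations and the number of constants.

### *4.2. The singular points.*

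Fix $\alpha$. Call two parameter points equivalent if the same degrees $\beta\le\alpha$ are singular at both. The connected components of the equivalence classes will be called *sheets*. There are finitely many. Each is Zariski open in a torsion translate of a subtorus, so each contains a point at which all $q_{ij}$ are roots of unity.

**4.2.1. Theorem.** For $\beta\le\alpha$, the numbers $\dim\mathcal B'_\beta$, $\#(\beta)$ and $b_i(\beta)$ are constant on each sheet.

Thus the cells of [F2] are unions of sheets, and the classification in a given degree reduces to finitely many points.

We begin with the multilinear case $\alpha=(1,\dots,1)$. Degrees are then subsets $S$ of $A=\{1,\dots,n\}$, the parameters are the $\sigma_{ab}$, and $P_S=\prod_{\{a,b\}\subset S}\sigma_{ab}$.

Let $\bar M=\overline M_{0,n+1}$, the wonderful compactification [DCP] of the projectivized configuration space. Its boundary divisors $\Theta_S$ are indexed by the $S\subsetneq A$ with $|S|\ge2$. If $P_A=1$, the local system descends, with monodromy $P_S$ around $\Theta_S$. It therefore extends to a local system $\bar L$ on $O=\bar M\setminus\Theta$, where $\Theta$ is the union of the $\Theta_S$ with $P_S\ne1$. Since the monodromy around every component of $\Theta$ is nontrivial, $IH^*(\bar M,\bar L)=H^*(O,\bar L)$.

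*4.2.2. Lemma.* On a sheet $Z$ with $P_A=1$, $\dim H^k(O,\bar L)$ is constant.

*Proof.* The variety $O$ depends only on $Z$. First let $\bar L$ be unitary, and let $\mathcal L$ be its canonical extension to $\bar M$, with residues in $(0,1)$ along $\Theta$. The Hodge spectral sequence degenerates [T], so
$$\dim H^k(O,\bar L)=\sum_l\dim H^{k-l}\big(\bar M,\Omega^l(\log\Theta)\otimes\mathcal L\big).$$
The residues vary continuously on the unitary part of $Z$, so the integral class $c_1(\mathcal L)$ is locally constant. As $\operatorname{Pic}\bar M=H^2(\bar M,\mathbb Z)$ is torsion free, $\mathcal L$ itself is locally constant. Hence the dimension is locally constant on the unitary part of $Z$. Every nonempty open subset of that part is Zariski dense in $Z$. So the dimension takes its generic value at every unitary point.

By [BW], on a smooth quasi-projective variety the rank one local systems with $\dim H^k\ge m$ form a finite union of torsion translates of subtori. If the dimension exceeded its generic value anywhere on $Z$, it would therefore do so at a torsion point of $Z$. Such a point is unitary. ∎

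*4.2.3. Lemma.* In the multilinear case, $b_i(A)$ is constant on each sheet.

*Proof.* Let $\pi$ be the wonderful model of the arrangement of diagonals in $\mathbb C^A/\mathbb C$. Its fibre over $0$ is $\bar M$. Let $K_A$ be the direct image under $\pi$ of the intermediate extension of the local system. Let $h_A(v)$ be the Poincaré polynomial of the stalk of $K_A$ at $0$. If $P_A\ne1$, then $h_A=0$. If $P_A=1$, then $h_A=\sum_k\dim H^k(O,\bar L)v^{k-n+1}$. By 4.2.2, $h_A$ is constant on sheets.

By (HL), $K_A$ is a sum of shifted simple sheaves. Let $m_A(v)$ record the summands supported at $0$. Then $m_A(v)=m_A(1/v)$, and $m_A=0$ if $P_A\ne1$. For a singleton, $m_A=1$.

Let $\Pi$ be a partition of $A$. Near the corresponding stratum, the model is the product of the stratum and the models of the blocks. As in 2.2.3, $K_A$ is there the product of the $K_S$, $S\in\Pi$, with the local system on the stratum whose parameters are $\sigma_{SS'}=\prod_{a\in S,\,b\in S'}\sigma_{ab}$. This identifies the summands supported on the closure of that stratum. Taking stalks at $0$ gives
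$$h_A=\sum_\Pi p_\Pi\prod_{S\in\Pi}m_S,\qquad p_\Pi=\sum_ib_i^\Pi\,v^{1-i},$$
where $b_i^\Pi$ are the multilinear Betti numbers for the parameters $\sigma_{SS'}$.

We prove by induction on $n$ that the $b_i(A)$ and $m_A$ are constant on sheets. Consider a term with $1<|\Pi|<n$. It vanishes unless all blocks are singular. In that case a set of blocks is singular for the $\sigma_{SS'}$ exactly when its union is singular. So a sheet maps into a single sheet for $\Pi$, and into a single sheet for each block. By induction the term is constant.

It follows that the sum of the two remaining terms, $m_A+\sum_{i\ge2}b_i(A)v^{1-i}$, is constant. The first is symmetric and the second has only negative powers of $v$. Hence each is constant. ∎

*4.2.4. Proof of Theorem 4.2.1.* It suffices to treat $\beta=\alpha$. We polarize, as in [F1, 2.2.5]. Let $\mathcal B''$ be the q-algebra on $n$ generators with parameters $q_{\kappa(a)\kappa(b)}$. A subset of colour content $\gamma$ has constraint $P_\gamma$, so a sheet for $\alpha$ maps into one multilinear sheet. By 4.2.3 and 2.1.1, all multilinear components of $\mathcal B''$ have constant dimension on it.

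These components are images of matrices of iterated derivatives, so they form vector bundles on the sheet. The bar complex of $\mathcal B''$ in degree $A$ is thus a $G$-equivariant complex of vector bundles, and its homology has constant dimension by 4.2.3.

Substitute $e_i\mapsto\sum_{\kappa(a)=i}e_a$ and take the multilinear part. This identifies $\mathcal B'_\alpha$ with the invariants in $\mathcal B''_A$, and the bar complex of $\mathcal B'$ in degree $\alpha$ with the invariant subcomplex. The homology dimensions of this subcomplex and of its $G$-stable complement are both upper semicontinuous, and their sum is constant. So the $b_i(\alpha)$ are constant. The other assertions follow from 2.1.1 and 2.1.2. ∎

### *4.3. The cocycle conditions do not suffice.*

**4.3.1. Theorem.** Let $N=4$, $\alpha=(1,1,1,12)$ and $\xi=e^{2\pi\mathbf i/15}$. Let $q^\pm$ be parameters with
$$q_{44}=1,\qquad\sigma_{a4}=t_a,\qquad\sigma_{ab}=(t_at_b)^{-6}\quad(1\le a<b\le3),$$
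where $(t_1,t_2,t_3)=\pm(\xi,\xi^2,\xi^4)$. The same cocycle conditions hold at $q^+$ and $q^-$ in all degrees $\le\alpha$, and the Hilbert series agree in all degrees $<\alpha$. But $r(\alpha)=4$ at $q^+$ and $r(\alpha)=2$ at $q^-$, and $\#(\alpha)$ is larger by one at $q^+$.

*Proof. Step 1. The cocycle conditions.* Write $\gamma\le\alpha$ as $\sum_{a\in J}\varepsilon_a+s\varepsilon_4$, with $J\subset\{1,2,3\}$ and $0\le s\le12$. Put $t_J=\prod_{a\in J}t_a$. Then
$$P_\gamma=1,\quad t_J^{\,s},\quad t_J^{\,s-6},\quad t_J^{\,s-12}\qquad\text{for }|J|=0,1,2,3 .$$
For even $|J|$, $t_J$ does not depend on the sign. For odd $|J|$, it has order 15 or 30. So the same degrees are singular at both points, which settles the conditions with $d=1$. If $d\ge2$, then $\beta=k\varepsilon_4$ with $k\le6$, and (3.1) reads $t_J^k=1$. This too does not depend on the sign.

*Step 2. Integrating out the colour 4.* Let $J\ne\emptyset$, so that $t_J\ne1$, and let $f:X_\gamma\to\mathbb C^J$ forget the points of colour 4. Label these $s$ points and let each range over $\mathbb P^1$. There is no monodromy where two of them meet. Near infinity the local system splits off a factor for each of them, with monodromy $t_J^{-1}\ne1$.

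Hence $Rf_!\mathcal F_\gamma=Rf_*\mathcal F_\gamma$, and both agree with the direct image from the compactification. This complex is perverse because $f$ is affine, and it is semisimple by (HL). Over distinct points $z_a$, the Künneth formula identifies it with the shifted local system
$$\mathcal W=\operatorname{Sym}^s\mathcal H\otimes\eta .$$
Here $\mathcal H$, of rank $|J|-1$, is the first cohomology of $\mathbb C\setminus\{z_a\}$ with monodromies $t_a$, and $\eta$ has rank one and monodromies $\sigma_{ab}$. The symmetric power appears because the sign in (2.1) cancels the Koszul sign.

The stalk of $\mathcal F_\gamma$ at $0$ is its global cohomology. A semisimple perverse sheaf on $\mathbb C^J$ has no cohomology below degree $-|J|$, and in that degree it has the invariants of its generic local system. Therefore
$$b_i(\gamma)=0\ \ (i>|J|),\qquad b_{|J|}(\gamma)=\dim\mathcal W^{\pi_1}.\tag{4.2}$$

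*Step 3. The lower degrees.* For $|J|=2$, $\mathcal W$ has rank one and monodromy $P_\gamma$. For $|J|=3$, no $\gamma<\alpha$ is singular. For $J=\emptyset$ the algebra is $\mathbb C[e_4]$. So at both points
$$D^-=1-x_1-x_2-x_3-x_4+\sum_{a<b\le3}x_ax_b\,S_{ab}(x_4),$$
where $S_{ab}$ is the sum of the $x_4^s$ with $0\le s\le12$ and $(t_at_b)^{s-6}=1$. The products $t_at_b$ have orders $5,3,5$, so the $S_{ab}$ have $3,5,3$ terms. Only $d=1$ contributes to (3.2), and
$$E(\alpha)=[x^\alpha]D^-\log D^-=[x_4^{12}]\Big(\frac1{(1-x_4)^2}-\frac{\sum S_{ab}}{1-x_4}\Big)=13-11=2 .$$
By Theorem 3.2.1 and (4.2), $r(\alpha)=2+2b_3(\alpha)$ and $D_\alpha=2+b_3(\alpha)$. In view of 2.1.2, it remains to show that $b_3(\alpha)$ is 1 at $q^+$ and 0 at $q^-$.

*Step 4. The monodromy.* For $|J|=3$, $\mathcal H$ is the Gauss hypergeometric local system [DM]. The standard generators $A_{12},A_{13},A_{23}$ of the pure braid group act on it with eigenvalues $1$ and $t_at_b$. Their product is the scalar $t_1t_2t_3$.

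Choose square roots $\tau_a$ of the $t_a$, and put $g_{ab}=A_{ab}/\tau_a\tau_b\in SL_2$. Then $g_{12}g_{13}g_{23}=1$. By the choice of $\sigma_{ab}$, the generator $A_{ab}$ acts on $\mathcal W$ as $\operatorname{Sym}^{12}g_{ab}$. So $b_3(\alpha)$ is the number of independent binary forms of degree 12 that are invariant under $\Gamma=\langle g_{12},g_{13}\rangle$.

Take $(\tau_a)=(e^{\pi\mathbf i/15},e^{2\pi\mathbf i/15},e^{4\pi\mathbf i/15})$ at $q^+$, and $\mathbf i$ times this at $q^-$. With $\varphi$ the golden ratio, the traces of $g_{12},g_{13},g_{23}$ are
$$(x,y,z)=\pm(\varphi,\,1,\,\varphi^{-1}).$$
The commutator of $g_{12}$ and $g_{13}$ has trace $x^2+y^2+z^2-xyz-2$, which is 1 at $q^+$ and 3 at $q^-$. Neither value is 2. So $\Gamma$ is irreducible, and is determined up to conjugacy by the three traces.

At $q^+$ the traces are realized by the unit quaternions $\frac12(\varphi,\varphi^{-1},1,0)$ and $\frac12(1,-1,1,1)$. These lie in the binary icosahedral group and have orders 10 and 6, so they generate it. Its invariant forms are generated in degrees 12, 20 and 30 [Kl]. Thus $b_3(\alpha)=1$.

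At $q^-$ the group is infinite, since it contains an element of trace 3. It does not normalize a maximal torus, since it is irreducible and neither generator has trace 0. So it is Zariski dense in $SL_2$, and $b_3(\alpha)=0$. ∎

In particular, the correction in Theorem 3.2.1 is not determined by the lower Hilbert series and the cocycle conditions, and connectedness cannot be dropped from Theorem 4.2.1.

## Appendix. Examples.

Degrees are written as multisets $Q$. Parameters not mentioned are generic.

$Q=\{1234\}$, with $\sigma_{12}=\sigma_{34}=1$ and $Q$ singular. The constraints are independent, and $D^-=1-\sum x_j+x_1x_2+x_3x_4$. Then $r=E=1$, in agreement with [F2, 2.3.4].

$Q=\{1122\}$, with $q_{11}=q_{22}=-1$ and $\sigma_{12}\ne1$. Here $D^-=1-x_1-x_2+x_1^2+x_2^2$, and Theorem 4.1.1 applies. There is one new relation if $\sigma_{12}=-1$, and none otherwise. At $\sigma_{12}=-1$ we have $\sum\chi_j-\chi=0$. So in the presence of lower relations, (1.1) is not even an upper bound for $r$.

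$Q=\{1223\}$, with $q_{22}=-1$, $\sigma_{13}=1$ and $\sigma_{12}\sigma_{23}=\pm1$. Here $D^-=1-\sum x_j+x_2^2+x_1x_3$, and Theorem 4.1.1 applies. We get $r=1$ for the upper sign and $r=0$ for the lower. This is the extra Serre relation of the quantum superalgebras of type $A$.

$Q=\{1122\}$, with $q_{11}=q_{22}=\sigma_{12}^{-1}$, which is quantum $sl_3$. The constraints are dependent, since $P_{(2,2)}=P_{(2,1)}P_{(1,2)}$. Now $E=-2$. The two Serre relations have one syzygy, and $r=-2+2=0$.
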